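\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\pre}{\mathrm{pre}}
\newcommand{\low}{\mathrm{bot}}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\sect}[1]{\vspace{.25in}\noindent\textbf{#1}\par\nopagebreak\vspace{.15in}}
\newcommand{\subsect}[1]{\vspace{.15in}\noindent\emph{#1}\par\nopagebreak\vspace{.1in}}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{definitions}{Definitions}
\newtheorem*{notation}{Notation}
\newtheorem*{example}{Example}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{mainlemma}{Main Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Up-Down Operators, Direct Sums, and a Converse to the BWX Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backelin, West, and Xin showed that a decreasing first summand of a pattern may be replaced by an increasing one without changing the number of full rook placements that avoid the pattern on any Ferrers board. Stankova and West found one more exchange of this kind, and Vatter has asked whether the two account for all shape-Wilf-equivalences. We prove a structure theorem for arbitrary pairs of shape-Wilf-equivalent patterns. The sum components that are not decreasing end at the same positions in both patterns, the initial parts ending at these positions are again equivalent, and the patterns coincide after the last such position. This answers Vatter's question affirmatively whenever one of the patterns is layered, or is the sum of $231$ and a layered pattern. It also reduces the general question, which we do not settle, to pairs that differ only near their last components. A key step is a formula that recovers the numbers of placements avoiding $\alpha$ from the numbers avoiding $\alpha\oplus\rho$, and that depends on $\rho$ only through its length.
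\end{abstract}

\sect{1. Introduction}

If $F$ is a Ferrers board and $\sigma$ is a permutation, let $S_F(\sigma)$ be the set of full rook placements on $F$ that avoid $\sigma$. Two patterns are \emph{shape-Wilf-equivalent}, written $\sigma\sim_s\tau$, if $|S_F(\sigma)|=|S_F(\tau)|$ for all $F$. On square boards this says that they are Wilf-equivalent. Apart from the symmetries of the square and one sporadic example of length four, every known Wilf-equivalence of single patterns arises in this way.

In [2], Backelin, West, and Xin prove that $12\ldots t\sim_s t\ldots21$, and that an equivalence $\alpha\sim_s\alpha'$ extends to $\alpha\oplus\rho\sim_s\alpha'\oplus\rho$ for every $\rho$. In [14], Stankova and West prove that $231\sim_s312$. The first of these equivalences is now understood very well. Bousquet-M\'elou and Steingr\'{\i}msson [6] extend it to involutions, Krattenthaler [11] derives it from growth diagrams, and Bloom and Saracino [5] show that the original map $\phi^*$ of [2] is itself computed by a modified growth diagram.

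Much less is known in the opposite direction. Vatter [15, Question 3.5] asks whether the results of [2] and [14] imply all shape-Wilf-equivalences, and reports a computation showing that they do for patterns of length at most six. Sets of patterns of length three are treated in [3] and [4]. The difficulty with long patterns is that we can count the placements on very few boards, so it is hard to see which features of a pattern these numbers remember.

In the present paper we show that they remember much of its decomposition as a direct sum. Our Main Theorem applies to all pairs of equivalent patterns, of every length. Among its consequences is a converse to the theorem of Backelin, West, and Xin: a layered pattern is equivalent to no patterns other than those their theorem supplies. The same is true of the Stankova--West patterns $231\oplus\lambda$ with $\lambda$ layered. These results fall short of a complete answer to Vatter's question. In particular, they do not distinguish between two sum-indecomposable patterns of the same length when neither is decreasing.

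The paper is arranged as follows. Section 2 recalls what we need about direct sums, Ferrers boards, and the known equivalences. Section 3 states the Main Theorem and proves it, assuming a ``Main Lemma'' and a theorem on removing final summands. In Section 4 we express the numbers $|S_F(\sigma)|$ in terms of Fomin's up and down operators on permutations, and use these operators to prove the theorem on final summands. Section 5 proves the Main Lemma. Section 6 describes what a shortest counterexample to Vatter's question would have to look like.

\sect{2. Review of the Needed Background}

\subsect{2.1. Direct sums and runs}

For $\sigma\in S_k$ and $0\le c\le k$, let $\pre_c\sigma$ be the pattern of the first $c$ entries of $\sigma$, and let $\low_c\sigma$ be the pattern of its $c$ smallest entries. We write $I_t=12\ldots t$ and $J_t=t\ldots21$. The \emph{direct sum} $\alpha\oplus\rho$ consists of a copy of $\alpha$ with a copy of $\rho$ above it and to its right. In the \emph{skew sum} $\alpha\ominus\rho$, the copy of $\rho$ is below and to the right.

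We call $c$ a \emph{cut} of $\sigma$ if the first $c$ entries of $\sigma$ are $1,\ldots,c$ in some order. The cuts divide $\sigma$ into its \emph{components}. A decreasing component, possibly of length one, is a \emph{layer}. We will call every other component a \emph{block}. Thus the shortest blocks are $231$ and $312$. A permutation, possibly empty, is \emph{layered} if it has no blocks.

An \emph{increasing run} is a nonempty set of entries in consecutive positions, each larger by $1$ than the one before it. \emph{Decreasing runs} are defined in the same way. Runs need not be maximal, and a single entry counts as two runs, one of each kind. The following fact is standard.

\begin{lemma}\label{runs}
Deleting one entry of $\gamma$ gives the same pattern as deleting another if and only if the two entries lie in a common run. In particular, for $\gamma\in S_k$ we have $\low_{k-1}\gamma=\pre_{k-1}\gamma$ if and only if the last component of $\gamma$ is a layer.
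\end{lemma}

\begin{proof}
Entries of a run are clearly interchangeable. Conversely, suppose that deleting position $i$ and deleting position $i'>i$ give the same pattern. For $i\le x<i'$, its $x$th entry is $\gamma(x+1)$ or $\gamma(x+1)-1$, and is also $\gamma(x)$ or $\gamma(x)-1$. So $|\gamma(x+1)-\gamma(x)|=1$, and positions $i,\ldots,i'$ hold a run. For the last statement, apply this to the largest entry and the last entry.
\end{proof}

\subsect{2.2. Ferrers boards and rook placements}

We use French notation, so a \emph{Ferrers board} is a finite set of squares $(i,j)$, in column $i$ and row $j$, that is closed under moving left or down. A \emph{full rook placement} has one rook in each row and one in each column. It \emph{contains} $\sigma$ if some of its rooks form the pattern $\sigma$ and the smallest rectangle around these rooks lies inside the board. Otherwise it \emph{avoids} $\sigma$. We use the same definitions for any set of squares in an $r\times r$ array. Square boards show that equivalent patterns have the same length.

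\subsect{2.3. The known equivalences}

We will use the following results.
\begin{itemize}
\item[A.] (Backelin, West, and Xin [2].) $I_t\sim_sJ_t$ for all $t$.
\item[B.] (Backelin, West, and Xin [2], building on Babson and West [1].) If $\alpha\sim_s\alpha'$, then $\alpha\oplus\rho\sim_s\alpha'\oplus\rho$ for all $\rho$.
\item[C.] (Stankova and West [14].) $231\sim_s312$.
\end{itemize}
We say that two patterns are \emph{BWX-related} if they have the forms
$$J_s\oplus I_{t-s}\oplus\mu\qquad\textrm{and}\qquad J_{s'}\oplus I_{t-s'}\oplus\mu$$
for some $1\le s,s'\le t$ and some $\mu$. By (A) and (B), both are then equivalent to $I_t\oplus\mu$.

\sect{3. The Converse}

\begin{notation}
Given patterns $\sigma$ and $\tau$, write
$$\sigma=\lambda_1\oplus\beta_1\oplus\cdots\oplus\lambda_r\oplus\beta_r\oplus\lambda,\qquad
\tau=\lambda'_1\oplus\beta'_1\oplus\cdots\oplus\lambda'_{r'}\oplus\beta'_{r'}\oplus\lambda',$$
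where the $\beta_i$ and $\beta'_i$ are the blocks and the other summands are layered and possibly empty. Let $\sigma_i$ and $\tau_i$ be the initial parts of $\sigma$ and $\tau$ that end with $\beta_i$ and $\beta'_i$, and let $\sigma_0$ and $\tau_0$ be empty.
\end{notation}

\begin{maintheorem}
If $\sigma\sim_s\tau$, then $r=r'$ and the following hold.
\begin{itemize}
\item[(a)] For $1\le i\le r$ we have $\sigma_i\sim_s\tau_i$. In particular, $\beta_i$ and $\beta_i'$ end at the same position.
\item[(b)] If $r=0$, then $\sigma$ and $\tau$ are BWX-related. If $r\ge1$, then $\lambda=\lambda'$.
\item[(c)] If $\lambda_i$ and $\lambda'_i$ are both nonempty, then they are BWX-related if $i=1$, and equal if $i\ge2$.
\end{itemize}
\end{maintheorem}

\begin{corollary}
The shape-Wilf class of a layered pattern consists exactly of the patterns that are BWX-related to it. So for $k\ge2$ the layered patterns of length $k$ make up $2^{k-2}$ classes. If $\alpha$ ends with a block and $\lambda$ is layered, then the class of $\alpha\oplus\lambda$ is
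$$\{\alpha'\oplus\lambda:\alpha'\sim_s\alpha\}.$$
In particular, the class of $231\oplus\lambda$ is $\{231\oplus\lambda,\ 312\oplus\lambda\}$.
\end{corollary}

\begin{proof}
The descriptions of the classes follow from parts (a) and (b), together with (A), (B), and (C). Each class of layered patterns has exactly one member that begins with $1$, and there are $2^{k-2}$ such layered patterns.
\end{proof}

By the computation reported in [15], the Corollary also shows that (A), (B), and (C) account for the whole class of $\alpha\oplus\lambda$ whenever $\alpha$ has length at most six.

\begin{example}
The class of $12354$ is $\{12354,\ 21354,\ 32154\}$, and the class of $231546=231\oplus21\oplus1$ is $\{231546,\ 312546\}$. Every pattern equivalent to $231\oplus21\oplus2413\oplus132$ has the form $\alpha\oplus\lambda'_2\oplus\beta'_2\oplus132$, where $\alpha$ is $231$ or $312$, $\beta'_2$ is a block, and $\lambda'_2$ is $21$ or is empty.
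\end{example}

The proof rests on three statements. The first shows that final summands can be removed from an equivalence even when they are different. It will be proved in Section 4.

\begin{theorem}\label{peel}
If $\alpha$ and $\alpha'$ are nonempty and have the same length, and $\alpha\oplus\rho\sim_s\alpha'\oplus\rho'$, then $\alpha\sim_s\alpha'$.
\end{theorem}

The second locates the components. It will be proved in Section 5.

\begin{definition}
A position of a pattern is \emph{exposed} if it lies in a component that immediately follows a layer, and is not the last position of that component.
\end{definition}

\begin{mainlemma}
Let $\sigma\sim_s\tau$.
\begin{itemize}
\item[(i)] If a block of $\sigma$ ends at position $c$, then so does a block of $\tau$.
\item[(ii)] If position $c$ is exposed in $\tau$ and lies in a layer of $\sigma$, then it is exposed in $\sigma$.
\end{itemize}
\end{mainlemma}

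The third shows that the exchange (A) cannot be made after a nonempty summand. We prove it at the end of this section.

\begin{lemma}\label{dent}
If $\alpha$ is nonempty, $\mu\sim_sJ_t$, and $\mu\neq J_t$, then there is a Ferrers board $F$ with $|S_F(\alpha\oplus\mu)|<|S_F(\alpha\oplus J_t)|$.
\end{lemma}

\begin{proof}[Proof of the Main Theorem]
Part (i) of the Main Lemma, applied in both directions, gives $r=r'$ and $|\sigma_i|=|\tau_i|$. So (a) follows from Theorem \ref{peel}.

For (b), we may assume that $\lambda$ and $\lambda'$ are nonempty. They occupy the same positions. By part (ii) of the Main Lemma, each of these positions is exposed in both patterns or in neither. The maximal intervals of exposed positions in $\lambda$ are obtained by taking the layers of length at least two, other than the first layer, and omitting the last position of each. Hence, leaving aside their first layers, $\lambda$ and $\lambda'$ have the same layers of length at least two, in the same places. If the first layers of $\lambda$ and $\lambda'$ have lengths $s$ and $t$, with $s\le t$ say, it follows that
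$$\lambda=J_s\oplus I_{t-s}\oplus\mu\qquad\textrm{and}\qquad\lambda'=J_t\oplus\mu$$
for some $\mu$. This proves (b) when $r=0$. When $r\ge1$, Theorem \ref{peel}, part (a), and (B) give
$$\sigma_r\oplus J_s\oplus I_{t-s}\ \sim_s\ \tau_r\oplus J_t\ \sim_s\ \sigma_r\oplus J_t.$$
Since $J_s\oplus I_{t-s}\sim_sJ_t$, Lemma \ref{dent} forces $s=t$. So $\lambda=\lambda'$.

For (c), suppose that $|\lambda_i|>|\lambda'_i|\ge1$. The last position of $\lambda_i$ lies in a layer of $\sigma$ and is not exposed in $\sigma$. In $\tau$ it lies in $\beta'_i$ and is exposed, contrary to the Main Lemma. By symmetry, $|\lambda_i|=|\lambda'_i|$. Theorem \ref{peel} now gives $\sigma_{i-1}\oplus\lambda_i\sim_s\tau_{i-1}\oplus\lambda'_i$, and we apply (b) to this pair.
\end{proof}

The proof of Lemma \ref{dent} uses the coloring argument of [1] and [2], turned through $180^\circ$. The square with two opposite corners removed that appears in it generalizes the shape used by Burstein and Pantone [7] and by Jel\'{\i}nek and Karpilovskij [10]. The case $\alpha=1$, $t=2$ is contained in work of Stankova [13].

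\begin{proof}[Proof of Lemma \ref{dent}]
The \emph{tip} of an occurrence of $\alpha$ is the square in its rightmost column and its highest row. Order the tips coordinatewise, and call a set of rooks \emph{forked} if its occurrences of $\alpha$ have at least two minimal tips. The permutation $\alpha\ominus\alpha$ is forked. Let $m$ be the least size of a forked set, let $n=m+t+1$, and let $F$ be the $n\times n$ board with its northeast square removed.

Given a full placement on $F$, color a square white if it is strictly above and strictly to the right of some tip. Let $L$ be the set of rooks that are not on white squares. If an occurrence of $\alpha$ uses a rook on a white square, its tip is not minimal. So $L$ determines the minimal tips, and hence the coloring, and adding rooks on white squares changes neither.

Fix $L$, and delete its rows and columns. There remains a $q\times q$ array, where $q=n-|L|$. Let $G$ be the set of white squares of $F$ in this array. The placements with the given $L$ correspond to the full placements on $G$, and such a placement contains $\alpha\oplus\mu$ if and only if the placement on $G$ contains $\mu$. The same holds for $J_t$. The set $G$ is obtained from the array by removing a Ferrers board $H$ at the southwest corner, and possibly the northeast square. We compare the numbers of placements on $G$ that contain $\mu$ and $J_t$.

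If $H$ is empty, then $G$ is a Ferrers board and the numbers are equal. If $H$ is nonempty and $q\le t$, both numbers are zero. So assume that $H$ is nonempty and $q\ge t+1$.

Since $G$ carries a full placement, it has a square in the first column of the array and a square in the bottom row. Each of these is strictly northeast of a minimal tip, and the two tips are different because the southwest square is not white. Two occurrences with these tips form a forked subset of $L$ that uses neither the top row nor the last column of $F$. This subset has at least $m$ rooks, while $|L|=n-q\le m$. Therefore it is all of $L$. It follows that $q=t+1$ and that the northeast square of the array is missing from $G$.

An occurrence of a pattern of length $t$ in $G$ thus omits just one rook, and the rectangle around it misses both the southwest and the northeast square. So the omitted rook is in the northwest or the southeast corner. The only placements that can contain $\mu$ are therefore $1\ominus\mu$ and $\mu\ominus1$. The first supplies such an occurrence when $H$ lies in the first column, and the second does when $H$ lies in the bottom row. These two placements are distinct, but the corresponding placements for $J_t$ coincide. Hence our two numbers are equal unless $H$ is a single square, in which case two placements contain $\mu$ and only one contains $J_t$.

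It remains to find an $L$ for which $H$ is a single square and $q=t+1$. Let $\kappa\in S_m$ be forked. By minimality, any two occurrences with distinct minimal tips together use all of $\kappa$. So there are exactly two minimal tips, and they are $(x,m)$ and $(m,y)$ for some $x,y<m$. Place $\kappa$ on $F$ in columns $1,\ldots,m-1,m+1$ and rows $1,\ldots,m-1,m+1$. None of these rooks is on a white square, and of the squares in the remaining rows and columns, only $(m,m)$ fails to be white. This is the required $L$.
\end{proof}

\sect{4. Up-Down Operators}

In this section we translate the numbers $|S_F(\sigma)|$ into linear algebra and prove Theorem \ref{peel}.

\begin{definitions}
Let $V$ be the rational vector space whose basis consists of all permutations, including the empty permutation $\emptyset$. For $\gamma\in S_n$, let $U\gamma$ be the sum of the $n+1$ permutations $\pi\in S_{n+1}$ with $\pre_n\pi=\gamma$. Let $D\gamma=\low_{n-1}\gamma$, and let $D\emptyset=0$.

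For a nonempty pattern $\sigma$, let $P=P_\sigma$ be the projection that fixes the permutations avoiding $\sigma$ and sends the others to $0$, and let $Q=1-P$. If $w$ is a noncommutative polynomial in $U$, $D$, and $P$, let $\langle w\rangle_\sigma$ be the coefficient of $\emptyset$ in $w\emptyset$.
\end{definitions}

The operators $U$ and $D$ belong to a pair of dual graded graphs in the sense of Fomin [8]. That is,
$$DU=UD+1.$$
Indeed, if the entry appended by $U$ is the largest, then $D$ removes it again. If it is not, the two operations can be performed in either order.

\begin{lemma}\label{words}
We have $\sigma\sim_s\tau$ if and only if $\langle w\rangle_\sigma=\langle w\rangle_\tau$ for all $w$.
\end{lemma}

\begin{proof}
Take a full placement on $F$, and walk along the border of $F$ by steps to the right and steps down, from the top left corner to the bottom right corner. At each point record the pattern of the rooks to the southwest. A step to the right appends an entry to this pattern, and a step down deletes its largest entry. Conversely, a sequence of permutations from $\emptyset$ to $\emptyset$ that changes in these ways comes from exactly one placement: each entry gives a rook in the column where it is appended and the row where it is deleted. The placement avoids $\sigma$ if and only if every recorded pattern does, and it is enough to check this after the steps to the right. Hence
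\begin{equation}\label{board}
|S_F(\sigma)|=\langle w_F\rangle_\sigma,
\end{equation}
where $w_F$ applies $PU$ for each step to the right and $D$ for each step down. This proves the ``if'' direction.

For the converse, note that a nonempty word in $PU$ and $D$ either is some $w_F$ or has value $0$ for every pattern. So it suffices to write $\langle w\rangle_\sigma$, for each word $w$, as a linear combination of the values of such words, with coefficients that do not depend on $\sigma$. Putting a $P$ at the left end of $w$ does not change its value. The relation $DU=UD+1$ then turns $w$ into a linear combination of products of factors $PU^aD^b$. Since avoidance is inherited by subpatterns, we have $PU=PUP$ and $PDP=DP$. So on the span of the permutations avoiding $\sigma$, which includes $\emptyset$, the factor $PU^aD^b$ agrees with $(PU)^aD^b$.
\end{proof}

The next operator tests for $\alpha$ by testing for $\alpha\oplus\rho$. It does not do so on all permutations, but it does on all those that we will meet.

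\begin{lemma}\label{test}
Let $\sigma=\alpha\oplus\rho$, where $\alpha$ is nonempty and $|\rho|=s\ge1$, and let
$$K=\sum_{j=0}^s(-1)^j\binom sjD^{s-j}\,Q\,U^sD^j.$$
If $\gamma$ avoids $\alpha\oplus1$, then $K\gamma=\gamma$ when $\gamma$ contains $\alpha$, and $K\gamma=0$ when it does not.
\end{lemma}

\begin{proof}
Suppose that we append $s$ new entries to a permutation that avoids $\alpha\oplus1$, and that the result contains $\alpha\oplus\rho$. The first entry of the copy of $\rho$ cannot be old, for then the old entries would contain $\alpha\oplus1$. So the copy of $\rho$ consists of the $s$ new entries, and the copy of $\alpha$ is old. In particular, $K\gamma=0$ if $\gamma$ avoids $\alpha$.

Now let $\gamma\in S_c$ contain $\alpha$, and let $h$ be least such that $\low_h\gamma$ contains $\alpha$. Set $T_0=\gamma$. For $1\le n\le s$, let $T_n$ be the sum of all permutations obtained from $\low_{c-n}\gamma$ by appending $n$ entries that form the pattern $\low_n\rho$ and lie above the lowest $h$ old entries. If $c-n<h$, we take $T_n=0$. We claim that
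\begin{equation}\label{shuffle}
D^{s-j}\,Q\,U^sD^j\gamma=\sum_{i=0}^{s-j}\binom{s-j}{i}T_{i+j}.
\end{equation}

If $c-j<h$, both sides are $0$. Otherwise, by the first paragraph, the terms of $QU^sD^j\gamma$ are obtained from $\low_{c-j}\gamma$ by appending a copy of $\rho$ above the lowest $h$ old entries. Consider a term in which $i$ of the highest $s-j$ entries are old. None of these is among the lowest $h$ old entries, so deleting the highest $s-j$ entries leaves a term of $T_{i+j}$. To reverse this, we must restore $i$ old entries and $s-j-i$ new entries at the top. Their columns are determined by $\gamma$ and $\rho$, and their rows can be interleaved in $\binom{s-j}{i}$ ways. This proves (\ref{shuffle}).

The coefficient of $T_n$ in $K\gamma$ is therefore
$$\sum_{j=0}^n(-1)^j\binom sj\binom{s-j}{n-j}=\binom sn\sum_{j=0}^n(-1)^j\binom nj,$$
which is $0$ for $n\ge1$. So $K\gamma=T_0=\gamma$.
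\end{proof}

\begin{proof}[Proof of Theorem \ref{peel}]
We have $|\rho|=|\rho'|$, and we may assume that this common length $s$ is positive. If $\gamma$ avoids $\alpha$, then every term of $U\gamma$ avoids $\alpha\oplus1$. So Lemma \ref{test} gives
$$(1-K)U\gamma=P_\alpha U\gamma.$$
The span of the permutations that avoid $\alpha$ contains $\emptyset$ and is preserved by $P_\alpha U$ and $D$. Let $\widetilde w_F$ be obtained from $w_F$ by replacing every $PU$ with $(1-K)U$. Then (\ref{board}) gives
$$|S_F(\alpha)|=\langle\widetilde w_F\rangle_{\alpha\oplus\rho}.$$
As a polynomial in $U$, $D$, and $P$, the expression $\widetilde w_F$ depends only on $F$ and $s$. So we also have $|S_F(\alpha')|=\langle\widetilde w_F\rangle_{\alpha'\oplus\rho'}$, and the two values are equal by Lemma \ref{words}.
\end{proof}

\sect{5. The Proof of the Main Lemma}

We will prove the Main Lemma by counting the permutations of length $k+1$ that contain a pattern of length $k$, keeping track of their lowest entries and their first entries. The total number of these permutations is well known (see [12]), but we will need the description behind it.

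Let $\delta\in S_c$. For $0\le i,j\le c$, we can insert a new entry into $\delta$ with $i$ old entries to its left and $j$ old entries below it. We think of $(i,j)$ as a lattice point in the diagram of $\delta$. If $\gamma\in S_{c+1}$ contains $\delta$, let $\Pos(\gamma)$ be the set of points $(i,j)$ at which an insertion produces $\gamma$.

By Lemma \ref{runs}, the points of $\Pos(\gamma)$ correspond to the entries of a maximal run of $\gamma$. So their first coordinates are distinct and form an interval, and the same is true of their second coordinates. Each run of $\delta$ fills a diagonal of a square. We call the two corners on this diagonal the \emph{ends} of the run, and the other two its \emph{side corners}. Thus the ends of an increasing run are its southwest and northeast corners. Two distinct points produce the same $\gamma$ if and only if they are the ends of a run of $\delta$.

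In particular, the $2c$ runs of length one join the $(c+1)^2$ points into paths, and these paths are the sets $\Pos(\gamma)$. So exactly $c^2+1$ permutations of length $c+1$ contain $\delta$.

\begin{definitions}
Fix $\sigma\in S_k$ and $1\le c<k$, and let $p=k-c$. For $0\le i\le c$, let $\ell_i$ be the number of entries of $\sigma$ that are larger than $c$ and have exactly $i$ of the entries $1,\ldots,c$ to their left. For $0\le j\le c$, let $m_j$ be the number of entries after position $c$ that are larger than exactly $j$ of the first $c$ entries. Both the $\ell_i$ and the $m_j$ sum to $p$.

For $\gamma\in S_{c+1}$, let $f(\gamma)$ be the number of $\pi\in S_{k+1}$ that contain $\sigma$ and have $\low_{c+1}\pi=\gamma$. Let $g(\gamma)$ be the number that contain $\sigma$ and have $\pre_{c+1}\pi=\gamma$.
\end{definitions}

\begin{lemma}\label{count}
Let $\delta=\low_c\sigma$. If $\gamma$ avoids $\delta$, then $f(\gamma)=0$. If $\gamma$ contains $\delta$, let $\ell(\gamma)=\sum_{(i,j)\in\Pos(\gamma)}\ell_i$. Then
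$$f(\gamma)=\begin{cases}1+\ell(\gamma)&\textrm{if }\gamma\ne\low_{c+1}\sigma,\\ 1+\ell(\gamma)+p(k-1)&\textrm{if }\gamma=\low_{c+1}\sigma.\end{cases}$$
The same statements hold for $g$, with $\pre$ in place of $\low$ and with $m(\gamma)=\sum_{(i,j)\in\Pos(\gamma)}m_j$ in place of $\ell(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma\ne\low_{c+1}\sigma$. An occurrence of $\sigma$ in a permutation $\pi$ counted by $f(\gamma)$ must omit one of the lowest $c+1$ entries. So $\gamma$ contains $\delta$, and the highest $p$ entries of $\pi$ have the same pattern as those of $\sigma$. Hence $\pi$ is determined by the weakly increasing sequence that records, for each of its lowest $c+1$ entries from left to right, how many of the highest $p$ entries precede it.

Let $N_1\le\cdots\le N_c$ be the corresponding sequence for the lowest $c$ entries of $\sigma$, and let $N_0=0$ and $N_{c+1}=p$, so that $\ell_i=N_{i+1}-N_i$. The permutation $\pi$ contains $\sigma$ if and only if, for some $(i,j)\in\Pos(\gamma)$, its sequence is obtained from $N_1,\ldots,N_c$ by inserting a value $v$ with $N_i\le v\le N_{i+1}$. The resulting sequence depends only on $v$. As $i$ ranges over an interval, there are $1+\ell(\gamma)$ possible values of $v$.

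The sum of $1+\ell(\gamma)$ over all $\gamma$ that contain $\delta$ is $c^2+1+(c+1)p$, while the sum of $f(\gamma)$ is $k^2+1$. The difference is $p(k-1)$, and this gives the remaining value of $f$. The statements about $g$ follow by taking inverses.
\end{proof}

\begin{definitions}
We say that $c$ is \emph{balanced} for $\sigma$ if $\low_c\sigma=\pre_c\sigma$. When $c$ and $c+1$ are both balanced, we write
$$\delta=\low_c\sigma=\pre_c\sigma,\qquad\gamma_0=\low_{c+1}\sigma=\pre_{c+1}\sigma,\qquad Z=\sum_\gamma\ell(\gamma)\,m(\gamma),$$
where the sum is over the $\gamma\in S_{c+1}$ that contain $\delta$.
\end{definitions}

The set of balanced numbers is an analogue of the autocorrelation of a word, in the sense of Guibas and Odlyzko [9].

\begin{lemma}\label{invariants}
Equivalent patterns have the same balanced numbers. If $c$ and $c+1$ are balanced, they also have the same values of $\ell(\gamma_0)$ and of $Z$.
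\end{lemma}

\begin{proof}
For $n,n'\ge k$ and $b\le k$, the value
$$\langle D^{n'}Q\,U^{n'-b}D^{n-b}\,Q\,U^n\rangle_\sigma$$
is the number of pairs $(\pi,\pi')\in S_n\times S_{n'}$ such that both permutations contain $\sigma$ and $\low_b\pi=\pre_b\pi'$. By Lemma \ref{words}, it is the same for equivalent patterns. When $n=n'=k$, it is $1$ if $b$ is balanced and $0$ if not.

Now let $b=c+1$. The choices $(k+1,k)$, $(k,k+1)$, and $(k+1,k+1)$ for $(n,n')$ give $f(\gamma_0)$, $g(\gamma_0)$, and $\sum f(\gamma)g(\gamma)$. By Lemma \ref{count}, the first two determine $\ell(\gamma_0)$ and $m(\gamma_0)$. With $e=p(k-1)$, the third equals
$$Z+(c^2+1)+2(c+1)p+e\bigl(2+\ell(\gamma_0)+m(\gamma_0)\bigr)+e^2,$$
so it then determines $Z$.
\end{proof}

The next two lemmas explain what these invariants measure.

\begin{lemma}\label{cut}
Suppose that $c$ and $c+1$ are balanced for $\sigma$. Then $\gamma_0=\alpha_0\oplus M_0$, where $M_0$ is the maximal run containing the largest entry of $\gamma_0$. We have $\ell(\gamma_0)=p$ if and only if $|\alpha_0|$ is a cut of $\sigma$. In particular, $\ell(\gamma_0)=p$ if $c$ is a cut.
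\end{lemma}

\begin{proof}
By Lemma \ref{runs}, $\gamma_0$ ends with a layer. If this layer has length at least two, it is $M_0$. Otherwise $M_0$ is the longest increasing run that ends $\gamma_0$. In either case $\gamma_0=\alpha_0\oplus M_0$, and the first coordinates of the points of $\Pos(\gamma_0)$ are $a_0,\ldots,c$, where $a_0=|\alpha_0|$. So $\ell(\gamma_0)=p$ if and only if every entry of $\sigma$ larger than $c$ is to the right of the entries $1,\ldots,a_0$. The entries $a_0+1,\ldots,c$ are to their right in any case, so this says that $a_0$ is a cut. Finally, if $c$ is a cut then $\ell_c=p$.
\end{proof}

\begin{lemma}\label{Z}
Suppose that $c$ and $c+1$ are balanced for $\sigma$, that $a<c$ is a cut of $\sigma$, and that $\delta=\alpha\oplus M$ with $|\alpha|=a$ and $M$ monotone. Let $\varepsilon=1$ if $\alpha$ is nonempty and ends with a layer, and let $\varepsilon=0$ otherwise. Then
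$$Z\ge2p^2+\varepsilon\,\ell_am_a,$$
and equality holds if $\ell_i=0$ for all $a<i<c$.
\end{lemma}

\begin{proof}
We have $Z=\sum_{i,j}N(i,j)\,\ell_im_j$, where $N(i,j)$ is the number of $\gamma$ such that $\Pos(\gamma)$ has a point with first coordinate $i$ and a point with second coordinate $j$. One such $\gamma$ is obtained by inserting at $(i,j)$. For any other, the two points are the ends of a run of $\delta$ that has $(i,j)$ as a side corner, and different runs give different $\gamma$. So $N(i,j)-1$ is the number of runs of $\delta$ with side corner $(i,j)$.

Since $a$ is a cut, $\ell_i=m_i=0$ for $i<a$. We therefore need only consider points with $a\le i,j\le c$, that is, the points of the square occupied by $M$. There are three kinds of runs.

A run that meets both $\alpha$ and $M$ is increasing, and each of its side corners has a coordinate less than $a$. So it contributes nothing.

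A run inside $\alpha$ contributes only if it is decreasing and has northeast corner $(a,a)$. There are $\varepsilon$ such runs.

Consider finally the runs inside $M$. Each point off the diagonal filled by $M$ is a side corner of exactly one run with the same direction as $M$. The single entries of $M$, regarded as runs of the opposite direction, contribute once at each end of this diagonal and twice at each of its interior points.

Thus $N(i,j)=2$, except that we must add $\varepsilon$ at $(a,a)$ and $1$ at each interior point of the diagonal. These interior points have $a<i<c$. Since $\sum\ell_im_j=p^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of the Main Lemma]
(i) Suppose that a block of $\sigma$ ends at position $c$. Then $c$ is balanced for $\sigma$, and by Lemma \ref{runs}, $c-1$ is not. The same is true for $\tau$, by Lemma \ref{invariants}. So $\low_c\tau$ ends with a block, again by Lemma \ref{runs}. It remains to show that $c$ is a cut of $\tau$, and we may assume that $c<k$.

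Since $c$ is a cut of $\sigma$, the number $c+1$ is also balanced for $\sigma$, and $\ell(\gamma_0)=p$. These facts carry over to $\tau$. So by Lemma \ref{cut}, $\low_{c+1}\tau=\alpha_0\oplus M_0$, where $M_0$ is monotone and $|\alpha_0|$ is a cut of $\tau$. If $M_0$ had length at least two, then $\low_c\tau$ would end with a layer. Hence $|\alpha_0|=c$, as required.

(ii) Suppose, for a contradiction, that $c$ is exposed in $\tau$, and that it lies in a layer of $\sigma$ but is not exposed in $\sigma$. Note that $c<k$.

We first compute the invariants of $\sigma$ at $c$. Let the layer occupy positions $a+1,\ldots,b$. Then $c$ and $c+1$ are balanced, and
$$\ell_a=m_a=b-c,\qquad\ell_c=m_c=k-b.$$
By Lemma \ref{cut}, $\ell(\gamma_0)=p$: either $c=b$ is a cut, or $c<b$ and $|\alpha_0|=a$. By Lemma \ref{Z}, $Z=2p^2+\varepsilon(b-c)^2$. Since $c$ is not exposed, $Z=2p^2$.

By Lemma \ref{invariants}, $c$ and $c+1$ are balanced for $\tau$ as well, and $\tau$ also has $\ell(\gamma_0)=p$ and $Z=2p^2$. From now on all the notation refers to $\tau$. Let $a$ be the largest cut of $\tau$ that is less than $c$. Since $c$ is exposed, it is not a cut, and a layer ends at position $a$. By Lemma \ref{cut}, $|\alpha_0|$ is a cut, so $|\alpha_0|\le a$. Therefore $\delta=\alpha\oplus M$ with $|\alpha|=a$ and $M$ monotone. Lemma \ref{Z} now gives $2p^2\ge2p^2+\ell_am_a$. So $\ell_a=0$ or $m_a=0$.

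If $\ell_a=0$, then $\tau(a+1)\le c$, so $\tau(a+1)$ is the first entry of the copy of $M$ in $\low_c\tau$. If $M$ is increasing, then $\tau(a+1)=a+1$, so $a+1$ is a cut. If $M$ is decreasing, then $\tau(a+1)=c$. Since $\pre_c\tau=\delta$, we then have
$$c=\tau(a+1)>\tau(a+2)>\cdots>\tau(c)>a,$$
so $c$ is a cut. Both conclusions are impossible, because $\tau$ has no cut among $a+1,\ldots,c$. If $m_a=0$, the same argument applies to $\tau^{-1}$.
\end{proof}

\sect{6. Shortest Counterexamples}

The Main Theorem confines any new equivalence of minimal length to the end of the patterns. Write $\sigma\approx\tau$ if $\tau$ can be obtained from $\sigma$ by repeatedly exchanging initial summands $I_t$ and $J_t$, or $231$ and $312$. Vatter's question is whether $\sigma\sim_s\tau$ implies $\sigma\approx\tau$. Let us call a pair for which this fails a \emph{counterexample}.

\begin{theorem}
If there is a counterexample, then there is one of minimal length that has one of the forms
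\begin{itemize}
\item[1.] $\alpha\oplus\beta$ and $\alpha\oplus\beta'$, where $\alpha$ may be empty;
\item[2.] $\alpha\oplus\lambda\oplus\beta$ and $\alpha\oplus\beta'$, where $\lambda$ is layered and nonempty, and $\alpha$ is empty or ends with a block.
\end{itemize}
In both forms $\beta$ and $\beta'$ are blocks.
\end{theorem}

\begin{proof}
Let $\sigma$ and $\tau$ be a counterexample of minimal length, and use the notation of Section 3. By part (b) of the Main Theorem, $r\ge1$ and $\lambda=\lambda'$. If $\lambda$ were nonempty, then part (a) and minimality would give $\sigma_r\approx\tau_r$, and hence $\sigma\approx\tau$. So $\sigma=\sigma_r$ and $\tau=\tau_r$.

If $|\lambda_r|=|\lambda'_r|$, let $\alpha=\sigma_{r-1}\oplus\lambda_r$ and $\alpha'=\tau_{r-1}\oplus\lambda'_r$. Otherwise, by part (c), one of $\lambda_r$ and $\lambda'_r$ is empty. We may assume that it is $\lambda'_r$, and we let $\alpha=\sigma_{r-1}$ and $\alpha'=\tau_{r-1}$. In either case $\alpha$ and $\alpha'$ are both empty, or else Theorem \ref{peel} and minimality give $\alpha\approx\alpha'$. Replacing the initial summand $\alpha'$ of $\tau$ by $\alpha$ produces a counterexample of the first form or the second.
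\end{proof}

We do not know how to exclude either form. The invariants of Section 5 allow only one entry beyond an occurrence of the pattern, and they say little unless $\low_c\sigma$ and $\pre_c\sigma$ are nearly equal. Comparing the interiors of two blocks appears to require more.

\vspace{.35in}
\centerline{\textbf{References}}
\vspace{.15in}
\footnotesize
\noindent
1. E. Babson and J. West, The permutations $123p_4\ldots p_m$ and $321p_4\ldots p_m$ are Wilf-equivalent, \emph{Graphs Combin.} \textbf{16} (2000), 373--380.\\[5pt]
2. J. Backelin, J. West, and G. Xin, Wilf-equivalence for singleton classes, \emph{Adv. Appl. Math.} \textbf{38} (2007), 133--148.\\[5pt]
3. S. Biswas, U. Shankar, and S. Sivasubramanian, Matchings and shape-Wilf-equivalence of sets of patterns of length three, I and II, arXiv:2609.08562 and arXiv:2610.01996.\\[5pt]
4. J. Bloom and S. Elizalde, Pattern avoidance in matchings and partitions, \emph{Electron. J. Combin.} \textbf{20}(2) (2013), P5.\\[5pt]
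5. J. Bloom and D. Saracino, Modified growth diagrams, permutation pivots, and the BWX map $\phi^*$, \emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1280--1298.\\[5pt]
6. M. Bousquet-M\'elou and E. Steingr\'{\i}msson, Decreasing subsequences in permutations and Wilf equivalence for involutions, \emph{J. Algebraic Combin.} \textbf{22} (2005), 383--409.\\[5pt]
7. A. Burstein and J. Pantone, Two examples of unbalanced Wilf-equivalence, \emph{J. Comb.} \textbf{6} (2015), 55--67.\\[5pt]
8. S. Fomin, Duality of graded graphs, \emph{J. Algebraic Combin.} \textbf{3} (1994), 357--404.\\[5pt]
9. L. Guibas and A. Odlyzko, String overlaps, pattern matching, and nontransitive games, \emph{J. Combin. Theory Ser. A} \textbf{30} (1981), 183--208.\\[5pt]
10. V. Jel\'{\i}nek and M. Karpilovskij, Fillings of skew shapes avoiding diagonal patterns, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{22}(2) (2021).\\[5pt]
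11. C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. Appl. Math.} \textbf{37} (2006), 404--431.\\[5pt]
12. N. Ray and J. West, Posets of matrices and permutations with forbidden subsequences, \emph{Ann. Comb.} \textbf{7} (2003), 55--88.\\[5pt]
13. Z. Stankova, Shape-Wilf-ordering on permutations of length 3, \emph{Electron. J. Combin.} \textbf{14} (2007), R56.\\[5pt]
14. Z. Stankova and J. West, A new class of Wilf-equivalent permutations, \emph{J. Algebraic Combin.} \textbf{15} (2002), 271--290.\\[5pt]
15. V. Vatter, An assortment of problems in permutation patterns: unimodality, equivalence, derangements, and sorting, \emph{Discrete Math. Theor. Comput. Sci.} \textbf{28}(1) (2026), \#10; arXiv:2602.16355.

\end{document}
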